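\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{hyp}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\operatorname{KL}}

\title{The Minimax Regret of Finite Continuum-Armed Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent sequentially selects $T$ out of $N$ actions, none of which can be repeated. The mean reward of an action is an unknown, weakly Lipschitz function of its covariate. For one-dimensional covariates and under a margin condition, Gaucher (2020) bounded the regret by $O(N^{1/3}\log^{4/3}N)$ and gave a lower bound of order $N^{1/3}$, for budgets that are not too close to $0$ or $N$. We show that for every budget the minimax expected regret is of exact order $\min\{\sqrt T,\ N^{1/3},\ (N-T)N^{-1/3}\}$. We also find the optimal dependence on the confidence level: with probability $1-1/N$, the best bound for proportional budgets is $N^{1/3}\log^{2/3}N$. More generally, we determine the minimax expected regret up to constants for every budget, every dimension and every margin exponent in $[0,1]$, including the case of no margin condition. The upper bounds are attained by an index algorithm that does not need the Lipschitz constant or the margin constant.
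\end{abstract}

\section{Introduction}
\subsection{Motivations}

A hospital with few doses treats each patient at most once, and an advertiser may wish to show a campaign to each user at most once. In such problems nothing can be learned by repeating an action, and the outcome for one candidate is useful only because it is informative about similar candidates. Gaucher \cite{Gaucher} proposed the following model.

\medskip
\noindent\textbf{The Finite Continuum-Armed Bandit (F-CAB) problem.} The agent sees the covariates $a_1,\dots,a_N\in[0,1]^d$ of $N$ arms. Given the covariates, the rewards $y_1,\dots,y_N\in[0,1]$ are independent, with $\E[y_i\mid a_1,\dots,a_N]=m(a_i)$ for an unknown function $m$. For $t=1,\dots,T$, the agent chooses an arm $\phi(t)$ that she has not chosen before, and observes and collects $y_{\phi(t)}$. She competes with an oracle that takes the $T$ arms of largest mean.
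\medskip

When $T$ is proportional to $N$, the regret in this problem is much smaller than in ordinary continuum-armed bandits. Its exact order was not known in any dimension. Nor was it known what happens when the budget covers almost all arms. This paper settles both questions.

\subsection{Related work}

The closest work is \cite{Gaucher}, and we know of no later improvement of its bounds. It analyses an algorithm, UCBF, based on a single regular partition. For $d=1$, under weak Lipschitz and margin conditions, UCBF has regret $O(N^{1/3}\log^{4/3}N)$ with probability $1-O(1/N)$, provided that $T$ and $N-T$ are at least of order $N^{2/3}\log^{2/3}N$. A lower bound of order $N^{1/3}$ is proved for equispaced covariates. For smaller $T$, the bound $O(\sqrt T\log T)$ is inferred from \cite{AOS}. In dimension $d$, and for fixed $T/N$, the upper bound is $O(N^{d/(d+2)}\log^{4/(d+2)}N)$ and no lower bound is given. We borrow from \cite{Gaucher} the assumptions, the idea of centring the rewards at a threshold, and the use of small tents near this threshold in the lower bound.

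Adaptive partitions are standard in continuum-armed bandits, where arms can be repeated \cite{KSU,HOO}; see \cite{PP} for recent instance-dependent bounds, which carry a logarithmic factor. Taking the minimum of upper confidence bounds along a branch of a tree comes from the HOO algorithm \cite{HOO}. Running minima of indices also turn a sequential policy into a fixed ordering in Weber's proof of the Gittins index theorem \cite{Weber}.

Logarithms are removed in \cite{MOSS} by lowering the confidence level as the sample size grows. Perchet and Rigollet \cite{PR} combine this principle with adaptive binning for bandits with covariates. Our exponent for intermediate budgets is the same as theirs. In their problem, however, arms are compared at a common covariate. Here each arm must be compared with an unknown quantile of the whole reward function.

Our lower bounds use a hypercube of bumps, as in \cite{AT}, with a sparse prior. Lower bounds that track the confidence level are developed in \cite{GL,MVS}.

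\subsection{Contribution and outline}

Let $\beta\in[0,1]$ be the margin exponent; \cite{Gaucher} treats $\beta=1$, and $\beta=0$ means that there is no margin condition. Put
\[
S=N-T,\qquad \gamma=d-\beta,\qquad n_*=N^{\frac{2+\gamma}{d+2}} .
\]
We prove that the minimax expected regret has the following order, with no logarithmic gap.
\begin{center}
\begin{tabular}{lll}
\toprule
Budget & $d=\beta=1$ (so $\gamma=0$, $n_*=N^{2/3}$) & $\gamma>0$\\
\midrule
$T\le n_*\wedge N/2$ & $\sqrt T$ & $T^{(\gamma+1)/(\gamma+2)}$\\[2pt]
$T\wedge S\ge n_*$ & $N^{1/3}$ & $N^{(\gamma+1)/(d+2)}$\\[2pt]
$S\le n_*\wedge N/2$ & $S\,N^{-1/3}$ & $S\,\big(\log(en_*/S)/N\big)^{1/(d+2)}$\\
\bottomrule
\end{tabular}
\end{center}
In particular the rate is $N^{d/(d+2)}$ for $\beta=1$ and proportional budgets. The only logarithm that survives is in the last entry, and it is necessary.

We also improve the bounds of \cite{Gaucher} at their own confidence level. For $d=\beta=1$ we determine the best bound that holds with probability $1-\delta$, for every budget. For $\gamma>0$, the bound $N^{(\gamma+1)/(d+2)}$ holds with probability $1-C\exp(-N^c)$.

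Section~\ref{sec:setup} states the assumptions. Section~\ref{sec:upper} presents the algorithm and the upper bounds, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:discussion} lists what remains open. Full proofs are in the Appendix.

\section{Problem set-up}\label{sec:setup}
\subsection{Preliminary discussion}

Throughout, $1\le T<N$, $p=T/N$ and $s=T\wedge S$. Strategies may be randomised. Let $\Phi$ be the set of arms pulled by the agent. Let $\Phi^*$ be a set of $T$ arms of largest mean, with ties broken uniformly at random. The regret is
\[
R_T=\sum_{i\in\Phi^*}m(a_i)-\sum_{i\in\Phi}m(a_i).
\]
The sets $\Phi^*\setminus\Phi$ and $\Phi\setminus\Phi^*$ have the same size, which is at most $s$. Hence $0\le R_T\le s$.

The rates can be guessed as follows. To estimate $m$ to precision $\epsilon$ on a cube of side $\epsilon$, one needs $\epsilon^{-2}$ pulls. The cube contains about $N\epsilon^d$ arms, so $\epsilon\gtrsim N^{-1/(d+2)}$. Moreover, up to $\epsilon^{-\gamma}$ cubes have rewards within $\epsilon$ of the acceptance threshold, and examining them requires $\epsilon^{-2-\gamma}\lesssim T$. At precision $\epsilon$, at most $\min\{T,S,N\epsilon^\beta\}$ arms are misplaced, each at a cost $\epsilon$. Finally, when $S$ is small, the rejected arms fill only a few of the candidate cubes. The agent must then avoid being misled by the most extreme errors among all candidates, which multiplies the sample sizes by a logarithmic factor $\tau$.

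Accordingly, for an integer $1\le\tau\le T$, we define
\begin{equation}\label{eq:rate}
\epsilon(\tau)=\Big(\frac\tau T\Big)^{\frac1{2+\gamma}}\vee\Big(\frac\tau N\Big)^{\frac1{d+2}},\qquad
\cR(\tau)=\epsilon(\tau)\,\min\big\{T,\ S,\ N\epsilon(\tau)^\beta\big\},
\end{equation}
and we set
\begin{equation}\label{eq:tau}
K_*=N^{\frac{\gamma}{d+2}},\qquad \tau_*=1\vee\Big\lceil\log\Big(K_*\wedge\frac{n_*}{S}\Big)\Big\rceil .
\end{equation}
If $\tau_*>1$, then $S<N/e$ and $\tau_*\le\lceil\log N\rceil\le T$. So $\cR(\tau_*)$ is always defined. The table lists its orders of magnitude (see Appendix~\ref{app:rates}).

\subsection{Assumptions on the covariates and the rewards}

\begin{hyp}\label{hyp:design}
The covariates are i.i.d.\ with a law $\lambda$ whose density on $[0,1]^d$ takes values in $[1/\mu,\mu]$, for some $\mu\ge1$.
\end{hyp}

The uniform law used in \cite{Gaucher} is the case $\mu=1$. Define the threshold $M=\inf\{v:\lambda(m\ge v)<p\}$. It satisfies $\lambda(m>M)\le p\le\lambda(m\ge M)$. We use the supremum norm on $[0,1]^d$; passing to the Euclidean norm only changes $L$ below.

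\begin{hyp}[Weak Lipschitz condition]\label{hyp:lip}
For all $x,y$, $\ |m(x)-m(y)|\le\max\{|m(x)-M|,\ L\|x-y\|\}$.
\end{hyp}

\begin{hyp}[Margin condition]\label{hyp:margin}
For all $t\in(0,1)$, $\ \lambda(|m-M|\le t)\le Qt^\beta$.
\end{hyp}

We do not assume that $m$ is continuous. In the upper bounds we take $L,Q\ge1$ without loss of generality, so that the margin inequality holds for all $t>0$. The letters $C,c$ denote positive constants that depend only on $d,\beta,L,Q,\mu$ and may change from line to line.

\section{UCBL: an Upper Confidence Bound algorithm with Layers}\label{sec:upper}
\subsection{Algorithm}

The parameters are an integer $\tau\ge1$ and a precision $\epsilon$ with $(\tau/N)^{1/(d+2)}\le\epsilon\le1$. For $k\ge-1$, put
\[
h_k=2^{-k},\qquad r_k=h_k/\epsilon,\qquad b_k=1\wedge\epsilon\,r_k^{5/4}.
\]
For $k\ge0$, let $\cI_k$ be the partition of $[0,1]^d$ into dyadic cubes of side $h_k$, and let $I_k(x)$ be the cube of $\cI_k$ that contains $x$.

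We split the arms into \emph{layers} according to their labels. Let $N_k=\tau2^{(d+2)k}$, and let $J$ be the largest integer with $N_0+\dots+N_J\le N$. The first $N_0$ labels form $\cA_0$, the next $N_1$ form $\cA_1$, and so on up to $\cA_J$. The remaining labels, fewer than $N_{J+1}$, form $\cA_{J+1}$. We write $\ell(i)$ for the layer of arm $i$.

For $k\le J$ and $I\in\cI_k$, let $n_I$ be the number of arms of $\cA_k$ in $I$, and let $\widehat m_I$ be their average reward ($\widehat m_I=1$ if $n_I=0$). The \emph{index} of arm $i$ is
\[
U_i=1\wedge\min_{0\le k<\ell(i)}\big(\widehat m_{I_k(a_i)}+b_k\big),
\]
with $U_i=1$ in layer $0$. An unpulled arm $i$ is \emph{ready} if, for every $k<\ell(i)$, all arms of $\cA_k$ in $I_k(a_i)$ have been pulled. The index of a ready arm is known to the agent.

\begin{algorithm}[h]
\caption{Upper Confidence Bound with Layers (UCBL)}
\begin{algorithmic}
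\STATE \textbf{Parameters:} $\tau,\epsilon$
\STATE \textbf{Initialisation:} Form the layers $\cA_0,\dots,\cA_{J+1}$.
\FOR{$t=1,\dots,T$}
\STATE Pull the ready arm of largest index, breaking ties in favour of the smallest label.
\ENDFOR
\end{algorithmic}
\end{algorithm}

At level $k$, the bias and the noise of $\widehat m_I$ are both of order at most $h_k$. The bonus exceeds this by the factor $r_k^{1/4}$. This factor is large at coarse levels, where errors are costly, and there it absorbs the unknown constant $L$. It equals one at the target precision, which is why no logarithm appears.

\subsection{Decomposing the regret}

The indices are defined from the full table of rewards, whatever the order of the pulls. This lets us treat UCBL as a static rule.

\begin{lem}\label{lem:order}
UCBL pulls the arms by decreasing index, with ties broken by label. In particular, $U_j\ge U_i$ whenever $j\in\Phi$ and $i\notin\Phi$.
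\end{lem}

We need some notation. Let $g=m-M$ and $g_i=g(a_i)$, and let $v^+,v^-\ge0$ be the positive and negative parts of $v$. Put
\[
c_0=\frac1{3\cdot48^2\mu},\qquad C_0=256L^5\vee(2/c_0)^{5/2},\qquad\theta=C_0\epsilon,\qquad\bar g=|g|\vee\theta,\qquad \bar g_i=\bar g(a_i).
\]
Call a level $k\le J$ \emph{active} if $b_k<1$, that is, if $h_k<\epsilon^{1/5}$. Other levels have no effect on the indices. Consider the event
\[
\cE=\big\{n_I\ge\tau4^k/(2\mu)\ \text{ for all active $k$ and all }I\in\cI_k\big\},
\]
which depends only on the covariates. On $\cE$, for an active $k$ and $I\in\cI_k$, define
\[
\xi_I=\frac1{n_I}\sum_{j\in\cA_k:\,a_j\in I}\big(y_j-m(a_j)\big),\qquad
t_I=\inf_{x\in I}\frac{b_k+\bar g(x)}{16},\qquad X_I=(|\xi_I|-t_I)^+ .
\]
Write $X_k(x)=X_{I_k(x)}$ for active $k$, and $X_k(x)=0$ otherwise.

\begin{lem}\label{lem:decomp}
On $\cE$,
\[
R_T\le 8F+\theta\,(2s\wedge n_\theta)+4R_{opt}+4R_{subopt}+8R_{expl},
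\]
where $n_\theta=\#\{i:|g_i|\le\theta\}$ and
\begin{align*}
F&=\sum_{i\in\Phi^*}g_i^-+\sum_{j\notin\Phi^*}g_j^+, &
R_{opt}&=\sum_{i\in\Phi^*\setminus\Phi}\ \sum_{k}X_k(a_i),\\
R_{subopt}&=\sum_{j\notin\Phi^*}X_{\ell(j)-1}(a_j), &
R_{expl}&=\sum_{j\notin\Phi^*}b_{\ell(j)-1}\,\1\{\bar g_j\le16\,b_{\ell(j)-1}\}.
\end{align*}
\end{lem}

The term $F$ accounts for the difference between $M$ and the $T$-th largest mean. The second term is the price of working at precision $\epsilon$. The terms $R_{opt}$ and $R_{subopt}$ collect the estimation errors on optimal and sub-optimal arms, and $R_{expl}$ is the cost of the bonus. The threshold $M$ never has to be estimated.

\subsection{Upper bound on the regret of UCBL}

\begin{thm}\label{thm:exp}
Under Assumptions \ref{hyp:design}--\ref{hyp:margin}, for all $1\le T<N$, UCBL with parameters $\tau_*$ and $\epsilon(\tau_*)$ satisfies
\[
\E R_T\le C\,\cR(\tau_*).
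\]
Moreover, UCBL with $\tau=1$ and $\epsilon=N^{-1/(d+2)}$ satisfies $\E R_T\le CN^{(\gamma+1)/(d+2)}$ for all $T$.
\end{thm}

The second tuning uses none of $T,\beta,L,Q,\mu$. It coincides with the first whenever $T\wedge S\ge n_*$.

\begin{proof}[Sketch of proof]
Layer $k+1$ has about $\tau h_k^{-d-2}$ arms. A fraction $O(b_k^\beta)$ of them contribute $b_k$ each to $R_{expl}$. These contributions grow geometrically with $k$ and stop at $h_k\approx\epsilon$, so their sum is $O(\tau\epsilon^{-1-\gamma})$. Next, $X_k(x)$ vanishes except with probability $\exp(-c\tau(\sqrt{r_k}+\bar g(x)^2/h_k^2))$. Summing over the levels and integrating with the margin condition shows that only $h_k\approx\epsilon$ and $|g(x)|\lesssim\epsilon$ matter. The choice of $\tau_*$ brings $R_{opt}$ down to $O(S\epsilon)$ when $S$ is small.
\end{proof}

\begin{thm}\label{thm:hp}
Suppose that Assumptions \ref{hyp:design}--\ref{hyp:margin} hold, and let $1\le T<N$.
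\begin{enumerate}
\item[(i)] Let $d=\beta=1$, $\delta\in[e^{-T},1)$ and $\tau=\lceil\log(1/\delta)\rceil$. With probability at least $1-\delta$, UCBL with parameters $\tau$ and $\epsilon(\tau)$ satisfies $R_T\le C\cR(\tau)$. In this case, up to absolute constants,
\begin{equation}\label{eq:rate1}
\cR(\tau)\asymp\min\big\{\sqrt{T\tau},\ N^{1/3}\tau^{2/3},\ S(\tau/N)^{1/3}\big\}.
\end{equation}
\item[(ii)] Let $\gamma>0$. With probability at least $1-C\exp(-N^c)$, UCBL with $\tau=1$ and $\epsilon=N^{-1/(d+2)}$ satisfies $R_T\le CN^{(\gamma+1)/(d+2)}$.
\end{enumerate}
\end{thm}

With $\delta=1/N$, part (i) replaces the factor $\log^{4/3}N$ in \cite[Theorem 1]{Gaucher} by $\log^{2/3}N$. For $d\ge2$, part (ii) removes the logarithm from \cite[Theorem 3]{Gaucher}, with a constant that does not depend on $p$.

\section{A lower bound}\label{sec:lower}

In this section the covariates are i.i.d.\ uniform on $[0,1]^d$ and the rewards are Bernoulli. The infima run over all strategies.

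\begin{definition}
We denote by $\mathcal F$ the set of measurable functions $m:[0,1]^d\to[0,1]$ that satisfy Assumptions \ref{hyp:lip} and \ref{hyp:margin} for the given $p,\beta,L,Q$.
\end{definition}

The hard instances take the value $1/2$ on a grid inside a slab of volume about $\epsilon^\beta$. Each cell of the grid carries a low or a high pyramid, and high pyramids are rare. The slab is placed so that the oracle's decisions depend on which pyramids are high. As in \cite{Gaucher}, the constant $Q$ must be large enough for $\mathcal F$ to contain these functions.

\begin{thm}\label{thm:lb}
There is a constant $C_d$, depending only on $d$, with the following property. For all $\beta\in[0,1]$, $L>0$, $Q\ge C_d(1\vee L^{-1})$, $N\ge C_d$ and $1\le T<N$,
\[
\inf_\phi\sup_{m\in\mathcal F}\P\big(R_T\ge c\,\cR(\tau_*)\big)\ge\frac12,\qquad\text{where } c=\frac{L\wedge1}{C_d}.
\]
\end{thm}

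\begin{thm}\label{thm:lbhp}
Let $d=\beta=1$, and let $L,Q,N,T,c$ be as in Theorem \ref{thm:lb}. For all $\delta\in[e^{-T},1/10]$ and $\tau=\lceil\log(1/\delta)\rceil$,
\[
\inf_\phi\sup_{m\in\mathcal F}\P\big(R_T\ge c\,\cR(\tau)\big)>\delta .
\]
\end{thm}

Theorem \ref{thm:lbhp} shows that Theorem \ref{thm:hp}(i) is sharp, including the power of $\log(1/\delta)$. Theorems \ref{thm:exp} and \ref{thm:lb} give the following.

\begin{cor}
Under the conditions of Theorem \ref{thm:lb}, $\inf_\phi\sup_{m\in\mathcal F}\E R_T\asymp\cR(\tau_*)$, uniformly in $N$ and $T$. For $d=\beta=1$, this reads
\[
\inf_\phi\sup_{m\in\mathcal F}\E R_T\asymp\min\big\{\sqrt T,\ N^{1/3},\ (N-T)N^{-1/3}\big\}.
\]
\end{cor}

\section{Discussion}\label{sec:discussion}

The minimax regret of the F-CAB problem is not symmetric in $T$ and $N-T$. For $d=\beta=1$, choosing $s\le N^{2/3}$ arms costs $\sqrt s$, whereas rejecting $s$ arms costs only $sN^{-1/3}$. In the second case, the agent learns from the many arms that she has to pull anyway.

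Some questions are not answered here. We have not optimised the dependence on $L$ and $Q$. When $T\wedge S<n_*$, our optimal tuning uses $\beta$, and we do not know whether this can be avoided at no cost. Finally, we determine the dependence on an arbitrary confidence level only for $d=\beta=1$.

\newpage
\appendix
\section*{Appendix}

Sections \ref{app:exp} and \ref{app:hp} prove the upper bounds, and Section \ref{app:lb} proves the lower bounds. The lemmas used for the upper bounds are proved in Section \ref{app:aux}. We use two Chernoff bounds for a sum $V$ of independent $[0,1]$-valued variables:
\begin{equation}\label{eq:chernoff}
\P(V>2\E V+x)\le e^{-x},\qquad\P(V<\E V/2)\le e^{-\E V/8}.
\end{equation}
Our first lemma describes the oscillations of $g$. Put $\psi^-(v)=v^+/2-2v^-$ and $\psi^+(v)=2v^+-v^-/2$, so that $\psi^-(v)\le v\le\psi^+(v)$.

\begin{lem}\label{lem:osc}
For all $x,y$, $\ \psi^-(g(x))-L\|x-y\|\le g(y)\le\psi^+(g(x))+L\|x-y\|$. Moreover, for all $t>0$,
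\begin{equation}\label{eq:mass}
\lambda(g\ge-t)\ge1\wedge\Big(p+\frac1\mu\Big(\frac t{2L}\Big)^d\Big),\qquad
\lambda(g\le t)\ge1\wedge\Big(1-p+\frac1\mu\Big(\frac t{2L}\Big)^d\Big).
\end{equation}
\end{lem}

The second lemma bounds the indices from both sides.

\begin{lem}\label{lem:sandwich}
On $\cE$, every arm $i$ satisfies
\[
\psi^-(g_i)-\frac{\bar g_i}8-\sum_kX_k(a_i)\ \le\ U_i-M\ \le\ \psi^+(g_i)+\frac{\bar g_i}8+2b_{\ell(i)-1}+X_{\ell(i)-1}(a_i).
\]
\end{lem}

\section{Proof of Theorem \ref{thm:exp}}\label{app:exp}

We first control the randomness of the covariates.

\begin{lem}\label{lem:design}
We have $\P(\cE^c)\le C\exp(-c\tau\epsilon^{-2/5})$, and for all $z>0$,
\[
\P\big(F>4Lz(\mu z/N)^{1/d}\big)\le4\exp\Big(-\frac{z^2}{2s+3z}\Big).
\]
\end{lem}

Taking $z=y\sqrt s$ with $y\ge1$ gives
\begin{equation}\label{eq:F}
\P\Big(F>Cy^2\big(sN^{-1/d}\wedge N^{\frac{d-1}{2d}}\big)\Big)\le4e^{-y/5}.
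\end{equation}

We next control the noise. Let $\cG$ be the $\sigma$-field generated by the covariates and by the tie-breaking in $\Phi^*$. Define
\[
\chi_k=\exp\big(-c_0(\sqrt{r_k}+r_k^{-2})\big),\qquad W(x)=\exp\big(-c_0(\bar g(x)/\epsilon)^{2/5}\big).
\]
The $r_k$ form a geometric sequence, so for each fixed real $q$,
\begin{equation}\label{eq:sum}
\sum_kr_k^q\chi_k\le C .
\end{equation}
By Assumption \ref{hyp:margin},
\begin{equation}\label{eq:W}
\int W\,d\lambda\le\sum_{n\ge0}e^{-c_0n^{2/5}}Q\big((n+1)\epsilon\big)^\beta\le C\epsilon^\beta .
\end{equation}

\begin{lem}\label{lem:noise}
On $\cE$, the $X_I$ are independent given $\cG$. There are deterministic numbers $\pi_I$ such that, for all active $k$, $I\in\cI_k$, $x\in I$ and $v\ge0$,
\[
\P(X_I>vh_k\mid\cG)\le2\pi_Ie^{-v^2/\mu},\qquad\pi_I\le e^{-2\tau}\chi_kW(x).
\]
Furthermore, $\Pi_k:=\sum_{I\in\cI_k}\pi_I\le Ce^{-2\tau}\epsilon^{-\gamma}r_k^{-d}\chi_k$.
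\end{lem}

In particular, $\E[X_I\mid\cG]\le C\epsilon r_k\pi_I$ on $\cE$. We now prove a bound that holds for every tuning.

\begin{prop}\label{prop:general}
For all admissible $\tau$ and $\epsilon$,
\[
\E R_T\le C\epsilon\Big[\big(s\wedge N\epsilon^\beta\big)+\big(S\wedge\tau\epsilon^{-2-\gamma}\big)+e^{-2\tau}\big(T\wedge N\epsilon^\beta\wedge S\epsilon^{-\gamma}\big)\Big].
\]
\end{prop}

\begin{proof}
We bound the terms of Lemma \ref{lem:decomp} in turn. We use that, for $-1\le k\le J$,
\begin{equation}\label{eq:layer}
|\cA_{k+1}|\le2^{d+2}\tau\epsilon^{-d-2}r_k^{-d-2},\qquad\text{and}\qquad\tau\epsilon^{-d-2}\le N .
\end{equation}

\emph{Terms that depend only on the covariates.} Since $R_T\le s$, the event $\cE^c$ contributes at most $Cs\epsilon^2$. By \eqref{eq:F}, $\E F\le C(sN^{-1/d}\wedge N^{(d-1)/(2d)})$. Here $N^{-1/d}\le\epsilon$, and
\[
N^{\frac{d-1}{2d}}\le N^{\frac d{d+2}}\le N\epsilon^2\le N\epsilon^{1+\beta}.
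\]
Also $\E n_\theta\le NQ\theta^\beta$. So $\cE^c$, $F$ and $\theta(2s\wedge n_\theta)$ together contribute at most $C\epsilon(s\wedge N\epsilon^\beta)$.

\emph{The term $R_{expl}$.} As $\theta>16\epsilon$, an arm of $\cA_{k+1}$ contributes only if $b_k>\epsilon$, which forces $r_k>1$. Let $\overline R_{expl}\ge R_{expl}$ be the same sum taken over all arms. By Assumption \ref{hyp:margin} and \eqref{eq:layer},
\begin{equation}\label{eq:expl}
\E\overline R_{expl}\le\sum_{k:\,r_k>1}|\cA_{k+1}|\,b_k\,Q(16b_k)^\beta\le C\tau\epsilon^{-1-\gamma}\sum_{k:\,r_k>1}r_k^{\frac54(1+\beta)-d-2}\le C\tau\epsilon^{-1-\gamma},
\end{equation}
because the exponent of $r_k$ is at most $-1/2$. By exchangeability, $\P(j\notin\Phi^*)=S/N$ for every label $j$. Hence we also have
\[
\E R_{expl}\le\frac SN\sum_{k:\,r_k>1}|\cA_{k+1}|\,b_k\le C\frac SN\tau\epsilon^{-d-1}\le CS\epsilon .
\]

\emph{The term $R_{subopt}$.} On $\cE$, Lemma \ref{lem:noise} gives
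\[
\E[R_{subopt}\mid\cG]\le C\epsilon\sum_{j\notin\Phi^*}r_{\ell(j)-1}\,\chi_{\ell(j)-1}\,W(a_j).
\]
The summands are bounded, so the right side is at most $CS\epsilon$. If instead we sum over all arms and use \eqref{eq:W}, \eqref{eq:layer} and \eqref{eq:sum}, we find that its expectation is at most
\[
C\epsilon^{1+\beta}\,\tau\epsilon^{-d-2}\sum_kr_k^{-d-1}\chi_k\le C\tau\epsilon^{-1-\gamma}.
\]

\emph{The term $R_{opt}$.} We first extend the sum to all of $\Phi^*$. On $\cE$, Lemma \ref{lem:noise} and \eqref{eq:sum} give
\[
\E[R_{opt}\mid\cG]\le C\epsilon e^{-2\tau}\sum_{i\in\Phi^*}W(a_i)\le C\epsilon e^{-2\tau}\Big(T\wedge\sum_{i\le N}W(a_i)\Big).
\]
By \eqref{eq:W}, the expectation of this is at most $C\epsilon e^{-2\tau}(T\wedge N\epsilon^\beta)$. On the other hand, $|\Phi^*\setminus\Phi|\le S$, so $R_{opt}\le S\sum_k\sum_{I\in\cI_k}X_I$, where $k$ runs over the active levels. Therefore, on $\cE$,
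\[
\E[R_{opt}\mid\cG]\le CS\epsilon\sum_kr_k\Pi_k\le CS\epsilon\,e^{-2\tau}\epsilon^{-\gamma}.\qedhere
\]
\end{proof}

We can now prove Theorem \ref{thm:exp}. For $\tau=1$ and $\epsilon=N^{-1/(d+2)}$, each term in the bracket is at most $N\epsilon^\beta$. This gives the second claim.

Now let $\epsilon=\epsilon(\tau)$. Then $\tau\epsilon^{-2-\gamma}\le T\wedge N\epsilon^\beta$, so the first two terms contribute at most $C\cR(\tau)$. If $\gamma=0$, so does the third, and thus
\begin{equation}\label{eq:alltau}
\E R_T\le C\cR(\tau)\qquad\text{for all }1\le\tau\le T\text{ when }\gamma=0 .
\end{equation}
For general $\gamma$, it remains to show that the third term in the bracket is at most $S$ when $\tau=\tau_*$. If $\epsilon=(\tau/N)^{1/(d+2)}$, then $N\epsilon^\beta\le\tau n_*$. Otherwise $(\tau/T)^{1/(2+\gamma)}\ge N^{-1/(d+2)}$, which means $T\le\tau n_*$. In both cases $\epsilon^{-\gamma}\le K_*$. So, by \eqref{eq:tau}, the third term is at most
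\[
\tau e^{-2\tau}S\,\big(K_*\wedge n_*/S\big)\le\tau e^{-\tau}S\le S .\tag*{$\square$}
\]

\section{Proof of Theorem \ref{thm:hp}}\label{app:hp}

The maximality of $J$ gives $N<\frac87N_{J+1}$. Also $N_0+\dots+N_{J-1}\le N_J/7$. Consequently,
\begin{equation}\label{eq:J}
h_J\le3\epsilon,\qquad b_J\le b_{J-1}\le10\epsilon,\qquad|\cA_J\cup\cA_{J+1}|\ge N/2 .
\end{equation}

\subsection{The case $d=\beta=1$}

Let $\epsilon=\epsilon(\tau)$, so that $\tau\le T\epsilon^2$ and $\tau\le N\epsilon^3$. Fix a small constant $\epsilon_0\le1/32$. If $\epsilon>\epsilon_0$, then $R_T\le s\le\epsilon_0^{-2}\cR(\tau)$. We may therefore assume $\epsilon\le\epsilon_0$. Each of the following statements then fails with probability at most $Ce^{-2\tau}$.
\begin{enumerate}
\item[(a)] The event $\cE$ holds and all the $X_I$ vanish. This follows from Lemmas \ref{lem:design} and \ref{lem:noise}, since $\sum_k\Pi_k\le Ce^{-2\tau}$ when $\gamma=0$.
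\item[(b)] $n_\theta\le CN\epsilon$ and $\overline R_{expl}\le C\tau/\epsilon$. Both are sums of independent $[0,1]$-valued variables, so we can use \eqref{eq:chernoff} with $x=2\tau$, together with \eqref{eq:expl}.
\item[(c)] $F\le C\tau$. This is Lemma \ref{lem:design} with $z=8\sqrt{T\tau}$.
\item[(d)] At least $8N\epsilon$ arms of $\cA_J\cup\cA_{J+1}$ satisfy $g_i\le64L\mu\epsilon$. By \eqref{eq:mass} and \eqref{eq:J}, the expected number of such arms is at least $16N\epsilon$, and \eqref{eq:chernoff} applies.
\end{enumerate}
Suppose that (a)--(d) hold. Lemma \ref{lem:decomp} gives
\[
R_T\le C\epsilon(s\wedge N\epsilon)+C\tau/\epsilon\le C\epsilon(T\wedge N\epsilon).
\]
This is the desired bound if $S\ge N\epsilon$.

If $S<N\epsilon$, we must also show that $R_T\le CS\epsilon$. By Lemma \ref{lem:osc}, if $g(x)<0$, then $g<0$ at all points at distance less than $|g(x)|/(2L)$ from $x$. Since $\lambda(g<0)\le S/N<\epsilon$, it follows that $g\ge-2L\mu\epsilon$ everywhere. By Lemma \ref{lem:sandwich} and \eqref{eq:J}, the arms in (d) then have $U_i\le M+C\epsilon$, and there are more than $S$ of them. The $S$ unpulled arms have the smallest indices, so they too satisfy $U_i\le M+C\epsilon$. The lower bound in Lemma \ref{lem:sandwich} now shows that they have $g_i\le C\epsilon$. Hence
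\[
R_T=\sum_{i\in\Phi^*\setminus\Phi}g_i-\sum_{j\in\Phi\setminus\Phi^*}g_j\le CS\epsilon .
\]

We have shown that $R_T\le C\cR(\tau)$ except with probability $C'e^{-2\tau}\le C'\delta^2$, for a constant $C'$. This proves (i) when $\delta\le1/C'$. For larger $\delta$, we apply Markov's inequality to \eqref{eq:alltau}. Formula \eqref{eq:rate1} is checked in Section \ref{app:rates}. \hfill$\square$

\subsection{The case $\gamma>0$}

Here $\tau=1$ and $\epsilon=N^{-1/(d+2)}$, and the target is $N\epsilon^{1+\beta}=\epsilon^{-1-\gamma}$. Call an event \emph{likely} if it fails with probability at most $C\exp(-N^c)$.

By Lemma \ref{lem:design}, $\cE$ is likely. By \eqref{eq:chernoff} and \eqref{eq:expl}, so are the events $n_\theta\le CN\epsilon^\beta$ and $\overline R_{expl}\le C\epsilon^{-1-\gamma}$. Since $\frac{d-1}{2d}<\frac d{d+2}$, taking for $y$ a small power of $N$ in \eqref{eq:F} shows that $F\le CN\epsilon^{1+\beta}$ is likely.

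There are at most $2N$ cubes at levels $k\le J$, and $Nh_k^d\ge h_J^{-2}\ge\epsilon^{-2}/9$. So by \eqref{eq:chernoff} it is likely that every cube of every level $k\le J$ contains at most $CNh_k^d$ arms in total. In that case,
\[
R_{opt}+R_{subopt}\le CN\epsilon^{d+1}\sum_{k\text{ active}}r_k^{d+1}V_k,\qquad\text{where }V_k=\sum_{I\in\cI_k}X_I/h_k .
\]
It remains to show that $\sum_kr_k^{d+1}V_k\le C\epsilon^{-\gamma}$ is likely. We work on $\cE$, conditionally on $\cG$. Put $\Lambda=\epsilon^{-\gamma/(d+2)}$, which is a positive power of $N$.

By Lemma \ref{lem:noise}, the probability that $V_k>0$ for some $k$ with $r_k>\Lambda$ is at most
\[
2\sum_{k:\,r_k>\Lambda}\Pi_k\le C\epsilon^{-\gamma}e^{-c_0\sqrt\Lambda}.
\]
The same lemma gives $\E[e^{X_I/h_k}\mid\cG]\le1+C\pi_I$. By independence, $\P(V_k>C\Pi_k+\Lambda\mid\cG)\le e^{-\Lambda}$. There are at most $1+\log_2N$ levels, so it is likely that
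\[
\sum_kr_k^{d+1}V_k\le\sum_{k:\,r_k\le\Lambda}r_k^{d+1}(C\Pi_k+\Lambda)\le C\epsilon^{-\gamma}\sum_kr_k\chi_k+2\Lambda^{d+2}\le C\epsilon^{-\gamma}.
\]
Lemma \ref{lem:decomp} completes the proof. \hfill$\square$

\section{Proof of Theorems \ref{thm:lb} and \ref{thm:lbhp}}\label{app:lb}

Let $\tau$ be $\tau_*$ or $\lceil\log(1/\delta)\rceil$, according to the theorem, and let $\epsilon=\epsilon(\tau)$. We fix a large odd integer $B$ depending only on $d$, and then take $N$ large in terms of $B$ and $d$. We write $c_d'$ and $C_d'$ for positive constants that depend only on $d$ and not on $B$.

\subsection{A family of reward functions}

Put
\[
h=\frac1{\lceil8B/\epsilon\rceil},\qquad w=h\Big(B+\Big\lceil\frac{h^{\beta-1}}8\Big\rceil\Big),\qquad
s_0=s\wedge\Big\lfloor\frac{Nw}{\sqrt B}\Big\rfloor,\qquad u=\frac{s-s_0}N .
\]
Then
\begin{equation}\label{eq:hw}
\frac\epsilon{9B}\le h\le\frac\epsilon{8B},\qquad Bh\vee\frac{h^\beta}8\le w\le\frac38\wedge(B+2)h^\beta,\qquad u\le\frac12 .
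\end{equation}
Since $\epsilon\ge N^{-1/(d+2)}$, the quantities $Nh$, $Nh^2$ and $Nh^d$ tend to infinity with $N$, uniformly in $T$, $\beta$ and $\tau$. In particular $s_0\ge s\wedge Nw/(2\sqrt B)$.

Divide the slab $[u,u+w]\times[0,1]^{d-1}$ into $K=w/h^d$ cubes $I$ of side $h$. Let $\kappa=L\wedge\frac14$ and $\eta=\kappa h/4$. For $\omega\in\{0,1\}^K$, define
\[
f_\omega(x)=\begin{cases}
\kappa(u-x_1)&\text{if }x_1<u,\\
\frac\kappa2(1+\omega_I)\dist(x,\partial I)&\text{if }x\in I,\\
-\kappa(x_1-u-w)&\text{if }x_1>u+w.
\end{cases}
\]
Call $I$ \emph{high} if $\omega_I=1$. The maximum of $f_\omega$ is $2\eta$ on a high cube and $\eta$ on any other cube. On a high cube, $f_\omega\ge3\eta/2$ on a set of volume $(h/4)^d$. By \eqref{eq:hw},
\begin{equation}\label{eq:target}
\eta s_0\ge c_d'B^{-5/2}\kappa\,\cR(\tau).
\end{equation}

If $T\le S$, let $m_\omega=\frac12+f_\omega$ and $D=\Phi$. Otherwise, let $m_\omega=\frac12-f_\omega$ and let $D$ be the set of unpulled arms. In both cases $|D|=s$, and
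\[
R_T=\max_{|D^*|=s}\sum_{i\in D^*}f_\omega(a_i)-\sum_{i\in D}f_\omega(a_i).
\]

\emph{The functions $m_\omega$ belong to $\mathcal F$.} They are $\kappa$-Lipschitz, with values in $[1/4,3/4]$. Fix any level $v$ and any $t\in(0,1)$. Outside the slab, $\{|f_\omega-v|\le t\}$ has volume at most $2t/\kappa$. In a cube $I$, this set confines $\dist(x,\partial I)$ to an interval of length at most $4t/\kappa$, so it occupies a fraction at most $1\wedge8dt/(\kappa h)$ of $I$. Thus
\[
\lambda(|f_\omega-v|\le t)\le\frac{2t}\kappa+w\Big(\frac{8dt}{\kappa h}\Big)^\beta\le\frac{2+8d(B+2)}\kappa\,t^\beta .
\]
Assumption \ref{hyp:margin} therefore holds wherever the threshold lies, provided that $C_d$ is large enough.

\emph{A lower bound on the regret.} Let $H=\{x:x_1<u\}$. Let $Z$ be the number of arms in $H$, and let $Z'$ be the number of those with $x_1>u-h/2$. Let $Y_\omega$ be the number of arms in the slab with $f_\omega\ge3\eta/2$. Consider the event
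\[
\mathcal D=\big\{|Z-(s-s_0)|\le s_0/4,\ \ Z'\le s_0\big\}.
\]
It is certain if $u=0$. If $u>0$, then $s_0\ge\sqrt BNh/2$, and the inequalities of Chebyshev and Markov give
\[
\P(\mathcal D^c)\le\frac{64}{BNh^2}+\frac1{\sqrt B}\le0.05 .
\]

Let $D_0$ consist of the $s_0$ arms of smallest labels among the arms of $D$ outside $H$, or of all these arms if there are fewer than $s_0$. This set is a function of the agent's history. Let $G_\omega$ be the number of arms of $D_0$ that lie in high cubes. We claim that on $\mathcal D\cap\{Y_\omega\ge3s_0\}$,
\begin{equation}\label{eq:swap}
|D_0|\ge\frac34s_0\qquad\text{and}\qquad R_T\ge\frac\eta2\big(|D_0|-G_\omega\big).
\end{equation}
The first inequality holds because $s-Z\ge3s_0/4$. For the second, at least $Z-Z'+Y_\omega\ge s$ arms have $f_\omega\ge3\eta/2$, so an optimal set $D^*$ contains only such arms. The arms of $D_0$ outside the high cubes have $f_\omega\le\eta$, so they lie in $D\setminus D^*$. Now match $D\setminus D^*$ with $D^*\setminus D$. Every pair contributes a non-negative amount to $R_T$, and $|D_0|-G_\omega$ pairs contribute at least $\eta/2$.

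\emph{Information.} Any two functions $m_\omega,m_{\omega'}$ differ by at most $\eta\le h/16$. Hence
\begin{equation}\label{eq:chi}
\frac{(m_\omega(x)-m_{\omega'}(x))^2}{m_\omega(x)(1-m_\omega(x))}\le\frac{h^2}{48}\qquad\text{for all }x .
\end{equation}
The left side is the $\chi^2$ divergence between the two Bernoulli laws, so $h^2/48$ also bounds their Kullback--Leibler divergence, in either order. We use the chain rule \cite[Lemma 15.1]{LS}, conditionally on the covariates. It states that the Kullback--Leibler divergence between the laws of the history is the expected sum, under the first law, of the divergences of the arms pulled.

\subsection{Proof of Theorem \ref{thm:lb}}

Let $C_1=200\cdot4^d$, $\bar k=C_1(1+s_0/(Nh^d))$ and $\rho=\bar k/K$. Then
\begin{equation}\label{eq:rho}
\rho=C_1\Big(\frac{h^d}w+\frac{s_0}{Nw}\Big)\le\frac{2C_1}{\sqrt B}\le\frac12 .
\end{equation}
Draw the $\omega_I$ independently from the Bernoulli law with parameter $\rho$. Probabilities and expectations now include this draw.

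By Chebyshev's inequality, there are at least $\bar k/2$ high cubes except with probability $4/\bar k\le0.005$. Given such an $\omega$, the variable $Y_\omega$ is binomial with mean at least $N(h/4)^d\bar k/2\ge100s_0$. A second use of Chebyshev's inequality gives $\P(Y_\omega<3s_0)\le0.05$.

We shall prove that
\begin{equation}\label{eq:goal}
\E G_\omega\le s_0/20 .
\end{equation}
Then $\P(G_\omega>s_0/4)\le0.2$, and \eqref{eq:swap} gives $R_T\ge\eta s_0/4$ with probability at least $0.7$. Some fixed $\omega$ achieves at least this probability, and the theorem follows from \eqref{eq:target}.

\emph{Truncation.} Let $\nu_I$ be the number of arms of $D_0$ in $I$. Put
\[
\bar\nu=s_0\wedge2Nh^d,\qquad V_I=1\wedge\frac{\nu_I}{\bar\nu},\qquad G'=\bar\nu\sum_I\omega_IV_I .
\]
Note that $\bar k\bar\nu\le3C_1s_0$. If $\bar\nu=s_0$, then $G'=G_\omega$. Otherwise, let $N_I$ be the total number of arms in $I$. It is independent of $\omega$, has mean $Nh^d$, and has variance at most $Nh^d$. The inequality $(y-b)^+\le y^2/(4b)$, with $y=N_I-Nh^d$ and $b=Nh^d$, gives $\E(N_I-2Nh^d)^+\le1/4$. So, for large $N$,
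\[
\E(G_\omega-G')\le\frac{\bar k}4\le\frac{C_1s_0}{Nh^d}\le\frac{s_0}{40}.
\]
It remains to show that $\E G'\le s_0/40$. Let $\E_I^0$ and $\E_I^1$ denote expectations given $\omega_I=0$ and $\omega_I=1$. Since $\rho\le1/2$ and $\sum_I\nu_I\le s_0$,
\begin{equation}\label{eq:V}
\E G'=\rho\bar\nu\sum_I\E_I^1V_I,\qquad\sum_I\E_I^0V_I\le2\,\E\sum_IV_I\le\frac{2s_0}{\bar\nu}.
\end{equation}

\emph{Case 1: $\epsilon\le(2\tau/N)^{1/(d+2)}$.} Here the number of arms in a cube limits the information. Consider the joint law of $(\omega_{I'})_{I'\ne I}$, of all $N$ pairs $(a_i,y_i)$, and of the agent's internal randomness. By \eqref{eq:chi}, the likelihood ratio of $\omega_I=1$ against $\omega_I=0$ has second moment at most
\[
\big(1+h^{d+2}/48\big)^N\le e^{\tau/16}
\]
under $\omega_I=0$. As $V_I^2\le V_I$, the Cauchy--Schwarz inequality gives $\E_I^1V_I\le(e^{\tau/16}\E_I^0V_I)^{1/2}$. By \eqref{eq:V} and Cauchy--Schwarz again,
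\begin{equation}\label{eq:case1}
\E G'\le\rho\bar\nu\,\big(e^{\tau/16}K\cdot2s_0/\bar\nu\big)^{1/2}=\big(2\rho e^{\tau/16}\,\bar k\bar\nu s_0\big)^{1/2}\le s_0\big(6C_1\rho e^{\tau/16}\big)^{1/2}.
\end{equation}
We claim that $\rho\le C_d'Be^{-\tau/2}$. This is clear if $\tau=1$. If $\tau\ge2$, then \eqref{eq:tau} shows that $K_*$ and $n_*/S$ both exceed $e^{\tau-1}$. By \eqref{eq:hw},
\[
\frac{h^d}w\le8\epsilon^\gamma\le\frac{16\tau}{K_*}\le16\tau e^{1-\tau},\qquad
\frac{s_0}{Nw}\le\frac{72BS}{N\epsilon^\beta}\le\frac{72BS}{n_*}\le72Be^{1-\tau},
\]
which proves the claim. Combining it with \eqref{eq:rho}, we get
\[
\rho=\rho^{7/8}\rho^{1/8}\le C_d'B^{-5/16}e^{-\tau/16}.
\]
So \eqref{eq:case1} gives $\E G'\le s_0/40$ for large $B$.

\emph{Case 2: $\epsilon>(2\tau/N)^{1/(d+2)}$.} Here the budget limits the information. We have $\epsilon=(\tau/T)^{1/(2+\gamma)}\le(\tau/T)^{1/(d+2)}$, so $T<N/2$. Hence $\tau=1$ and $T\epsilon^{2+\gamma}=1$. Let $T_I$ be the number of pulls in $I$. As in \eqref{eq:V}, $\sum_I\E_I^0T_I\le2T$. Pinsker's inequality and the chain rule, applied given the other coordinates of $\omega$, yield
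\[
\E_I^1V_I\le\E_I^0V_I+\big(h^2\,\E_I^0T_I/96\big)^{1/2}.
\]
We sum over $I$ and use $K\ge h^{-\gamma}/8$ to obtain
\[
\E G'\le2\rho s_0+\bar k\bar\nu\,(h^2T/K)^{1/2}\le s_0\Big(2\rho+3C_1\big(8Th^{2+\gamma}\big)^{1/2}\Big).
\]
Since $Th^{2+\gamma}\le(8B)^{-2}$, this is at most $s_0/40$ for large $B$. This proves \eqref{eq:goal}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:lbhp}}

Now $d=\beta=1$, so $w=(B+1)h$ and $K=B+1$ is even. Let $\omega$ make the first $K/2$ intervals high, and let $\omega'$ make the other $K/2$ high. Both $Y_\omega$ and $Y_{\omega'}$ are binomial with mean $Nw/8\ge\sqrt Bs_0/8\ge100s_0$.

Let $\mathcal D'$ be the event that $\mathcal D$ holds, that $Y_\omega\wedge Y_{\omega'}\ge3s_0$, and that the slab contains at most $20Nw$ arms. It depends only on the covariates. By the inequalities of Chebyshev and Markov, $\P(\mathcal D')\ge0.8$.

Fix covariates in $\mathcal D'$, and let $P,P'$ be the laws of the history under $m_\omega$ and $m_{\omega'}$. We have $\epsilon^2=\tau/T$ or $\epsilon^3=\tau/N$. In both cases, the chain rule and \eqref{eq:hw} give
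\[
\KL(P,P')\le\frac{h^2}{48}\,(T\wedge20Nw)\le\frac\tau{48}.
\]
Let $E=\{G_\omega\le|D_0|/2\}$. Since $G_\omega+G_{\omega'}\le|D_0|$, we have $G_{\omega'}\le|D_0|/2$ on $E^c$. By \eqref{eq:swap}, $R_T\ge3\eta s_0/16$ on $E$ under $m_\omega$, and on $E^c$ under $m_{\omega'}$.

The Bretagnolle--Huber inequality \cite[Theorem 14.2]{LS} states that $P(E)+P'(E^c)\ge\frac12e^{-\KL(P,P')}$. Integrating over the covariates, we find that under one of the two functions,
\[
\P\big(R_T\ge3\eta s_0/16\big)\ge0.2\,e^{-\tau/48}\ge0.19\,\delta^{1/48}.
\]
For $\delta\le1/10$, the right side exceeds $1.5\,\delta$. We conclude with \eqref{eq:target}. \hfill$\square$

\section{Proofs of auxiliary Lemmas}\label{app:aux}

\subsection{Proof of Lemma \ref{lem:order}}

Suppose that $j$ must be pulled before $i$ is ready. Then $\ell(j)<\ell(i)$ and $a_j\in I_{\ell(j)}(a_i)$. The partitions are nested, so $I_k(a_j)=I_k(a_i)$ for all $k\le\ell(j)$, and therefore $U_j\ge U_i$. Moreover $j<i$. Thus $j$ precedes $i$ in the stated order. By induction on $t$, the first unpulled arm in this order is always ready, and UCBL selects it. \hfill$\square$

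\subsection{Proof of Lemma \ref{lem:osc}}

The first claim is clear if $|g(x)-g(y)|\le L\|x-y\|$. Otherwise, Assumption \ref{hyp:lip} applied to $(x,y)$ and to $(y,x)$ gives $0<|g(x)-g(y)|\le|g(x)|\wedge|g(y)|$. Then $g(y)/g(x)\in[1/2,2]$, which is exactly $\psi^-(g(x))\le g(y)\le\psi^+(g(x))$.

For \eqref{eq:mass}, let $P=\{g\ge0\}$, so that $\lambda(P)\ge p$, and let $r=t/L$. The first claim gives $g(y)\ge-L\dist(y,P)$. If every point is within distance $r$ of $P$, then $\lambda(g\ge-t)=1$. Otherwise $r<1$, and by continuity some $z\in[0,1]^d$ has $\dist(z,P)=r/2$. The open ball of radius $r/2$ around $z$ in $[0,1]^d$ is disjoint from $P$ and contained in $\{g\ge-t\}$. Its $\lambda$-measure is at least $(r/2)^d/\mu$. This proves the first inequality, and the second is symmetric. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:sandwich}}

For every active $k$,
\begin{equation}\label{eq:bias}
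Lh_k\le b_k/2+\theta/16 .
\end{equation}
Indeed, $b_k=h_kr_k^{1/4}$. If $r_k\ge(2L)^4$, then $Lh_k\le b_k/2$. Otherwise $Lh_k\le16L^5\epsilon\le\theta/16$.

Let $k$ be active and $I=I_k(a_i)$. We average Lemma \ref{lem:osc} over the arms of $\cA_k$ in $I$, and use \eqref{eq:bias} together with $|\xi_I|\le X_I+(b_k+\bar g_i)/16$. This gives
\[
\psi^-(g_i)-\bar g_i/8-X_I\ \le\ \widehat m_I+b_k-M\ \le\ \psi^+(g_i)+\bar g_i/8+2b_k+X_I .
\]
The index $U_i$ is the minimum of $1$ and of the numbers $\widehat m_{I_k(a_i)}+b_k$ over the active $k<\ell(i)$. Since $1-M\ge g_i\ge\psi^-(g_i)$, the lower bound follows. The upper bound follows from $k=\ell(i)-1$ if this level is active. If it is not, then $b_{\ell(i)-1}=1$, and $U_i-M\le1+g_i\le b_{\ell(i)-1}+\psi^+(g_i)$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:decomp}}

The sets $\Phi^*\setminus\Phi$ and $\Phi\setminus\Phi^*$ have the same size. By Lemma \ref{lem:order}, the indices on the second set are at least as large as those on the first. Hence
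\[
R_T=\sum_{i\in\Phi^*\setminus\Phi}g_i-\sum_{j\in\Phi\setminus\Phi^*}g_j
\le\sum_{i\in\Phi^*\setminus\Phi}\big(g_i-4(U_i-M)\big)+\sum_{j\in\Phi\setminus\Phi^*}\big(4(U_j-M)-g_j\big).
\]
We have $v-4\psi^-(v)=8v^--|v|$ and $4\psi^+(v)-v=8v^+-|v|$. So Lemma \ref{lem:sandwich} gives
\begin{align*}
g_i-4(U_i-M)&\le8g_i^-+(\bar g_i-|g_i|)+4\sum_kX_k(a_i),\\
4(U_j-M)-g_j&\le8g_j^++(\bar g_j-|g_j|)+4X_{\ell(j)-1}(a_j)+\big(8b_{\ell(j)-1}-\bar g_j/2\big).
\end{align*}
Now $\bar g_i-|g_i|\le\theta\1\{|g_i|\le\theta\}$, and the two sums have at most $2s$ terms in total. Also $8b-\bar g_j/2\le8b\,\1\{\bar g_j\le16b\}$ for all $b\ge0$. Summing proves the lemma. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:design}}

For $I\in\cI_k$ we have $\E n_I\ge\tau4^k/\mu$, and active levels satisfy $4^k>\epsilon^{-2/5}$. By \eqref{eq:chernoff},
\[
\P(\cE^c)\le\sum_{k\text{ active}}2^{dk}e^{-\tau4^k/(8\mu)}\le e^{-\tau\epsilon^{-2/5}/(16\mu)}\sum_{k\ge0}2^{dk}e^{-4^k/(16\mu)}.
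\]

Next let $t=2L(\mu z/N)^{1/d}$. Let $Z_0$ and $Z_t$ count the arms with $g_i\ge0$ and with $g_i\ge-t$. By \eqref{eq:mass}, they stochastically dominate the binomial laws with $N$ trials and parameters $p$ and $1\wedge(p+z/N)$. Both laws have variance at most $s+z$. By Bernstein's inequality, each of the events $\{Z_0<T-z\}$ and $\{Z_t<T\}$ has probability at most $\exp(-z^2/(2s+3z))$.

Outside these events, at most $z$ arms of $\Phi^*$ have $g_i<0$, and all arms of $\Phi^*$ have $g_i\ge-t$. So $\sum_{i\in\Phi^*}g_i^-\le zt$. The same argument, with $(-g,S)$ in place of $(g,T)$, bounds $\sum_{j\notin\Phi^*}g_j^+$ by $zt$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:noise}}

The $\xi_I$ are computed from disjoint sets of arms, so they are independent given $\cG$. On $\cE$, Hoeffding's inequality gives
\[
\P(|\xi_I|>t\mid\cG)\le2\exp\big(-\tau t^2/(\mu h_k^2)\big).
\]
The first claim therefore holds with $\pi_I=\exp(-\tau t_I^2/(\mu h_k^2))$.

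For $x,x'\in I$, Lemma \ref{lem:osc} gives $|g(x)|\le2|g(x')|+Lh_k$. With \eqref{eq:bias}, this implies $b_k+\bar g(x)\le3(b_k+\bar g(x'))$. Thus $t_I\ge(b_k+\bar g(x))/48$ for every $x\in I$. Writing $q=\bar g(x)/\epsilon\ge C_0$, we get
\[
48^2\,t_I^2/h_k^2\ge\sqrt{r_k}+q^2/r_k^2 .
\]
The right side is at least $\sqrt{r_k}+r_k^{-2}$. It is also at least $q^{2/5}\ge C_0^{2/5}$, as one sees by comparing $r_k$ with $q^{4/5}$. Averaging these three bounds and using $c_0C_0^{2/5}\ge2$, we obtain
\[
\pi_I\le\exp\Big(-c_0\tau\big(C_0^{2/5}+\sqrt{r_k}+r_k^{-2}+q^{2/5}\big)\Big)\le e^{-2\tau}\chi_kW(x).
\]
Finally, we integrate this inequality over $x\in I$ and sum over $I$. Since $\lambda(I)\ge h_k^d/\mu$, \eqref{eq:W} gives
\[
\Pi_k\le Ch_k^{-d}e^{-2\tau}\chi_k\epsilon^\beta=Ce^{-2\tau}\epsilon^{-\gamma}r_k^{-d}\chi_k .\tag*{$\square$}
\]

\subsection{Explicit form of the rates}\label{app:rates}

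We first check the table. In the first two rows, $\tau_*=1$. In the first row, $\epsilon(1)=T^{-1/(2+\gamma)}$ and the minimum in \eqref{eq:rate} equals $T$. In the second row, $\epsilon(1)=N^{-1/(d+2)}$ and the minimum equals $n_*$. In the third row, $T\ge N/2$, so $\epsilon(\tau_*)\asymp(\tau_*/N)^{1/(d+2)}$ and the minimum equals $S$. There, $\tau_*=1$ if $\gamma=0$. If $\gamma>0$, then $\tau_*\asymp\log(en_*/S)$, because $\log K_*\ge\frac\gamma{d+2}\log(n_*/S)$.

For \eqref{eq:rate1}, let $d=\beta=1$, $\epsilon=\epsilon(\tau)$, $\epsilon_1=\sqrt{\tau/T}$ and $\epsilon_2=(\tau/N)^{1/3}$. The conditions $\epsilon_1\ge\epsilon_2$, $T\le N\epsilon_2$ and $T\epsilon_1\le N\epsilon_2^2$ are equivalent. Hence
\[
\cR(\tau)=\min\{T\epsilon_1,\ N\epsilon_2^2,\ S\epsilon\}.
\]
If $T\ge N/2$, then $\epsilon_2\le\epsilon\le2^{1/3}\epsilon_2$. If $T<N/2$, then $S\epsilon\ge S\epsilon_2\ge N\epsilon_2^2/2$. In both cases, replacing $S\epsilon$ by $S\epsilon_2$ changes the minimum by a factor of at most $2$.

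\end{document}
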